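\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{defn}{Definition}
\newtheorem{q}{Question}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\f{\mathbf{f}}

\begin{document}

\title{Correlation for permutations: an extremal proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Johnson, Leader and Long showed that up-sets in the strong Bruhat order on $S_n$ are positively correlated, for the uniform measure and for every independently generated measure. We give a short proof that uses no induction and no other correlation inequality. In the uniform case it amounts to one observation: the largest up-set that is least correlated with a given one is fixed by every adjacent transposition, and so is trivial. We also give a short proof of their theorem that correlation fails in the weak order, and we answer their question about the `middle gap' measure.
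\end{abstract}

\section{Introduction}

A subset $\A$ of a finite poset $P$ is an \emph{up-set} if it contains everything above each of its members. A probability measure $\mu$ on $P$ is \emph{positively associated} if
\[
\mu(\A\cap\B)\geq\mu(\A)\,\mu(\B)
\]
for all up-sets $\A$ and $\B$. Harris \cite{harris} and Kleitman \cite{kleitman} proved that the uniform measure on the subsets of $[n]=\{1,\dots,n\}$ has this property, and the FKG inequality \cite{FKG} extends this to many measures on distributive lattices. This note concerns the corresponding results for permutations.

We write a permutation $\a\in S_n$ as a word $(a_1,\dots,a_n)$. An \emph{inversion} is a pair of entries of which the larger comes first, and we \emph{undo} it by exchanging the two entries.

\begin{defn}
A family $\A\subset S_n$ is a \emph{strong up-set} if it is closed under undoing inversions. It is a \emph{weak up-set} if it is closed under undoing inversions whose entries are in adjacent positions.
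\end{defn}

These are the up-sets of the strong and weak Bruhat orders, taken with the identity at the top. Unless we say otherwise, $S_n$ carries the strong order. Johnson, Leader and Long \cite{JLL} found that the two orders behave in opposite ways.

\begin{theorem}\label{thm:strong}
Any strong up-sets $\A,\B\subset S_n$ satisfy $|\A\cap\B|\geq|\A||\B|/n!$.
\end{theorem}

\begin{theorem}\label{thm:weak}
For fixed $\alpha,\beta\in(0,1)$, there are weak up-sets $\A,\B\subset S_n$ of sizes $\lfloor\alpha n!\rfloor$ and $\lfloor\beta n!\rfloor$ such that
\[
|\A\cap\B|=\max(|\A|+|\B|-n!,0)+o(n!).
\]
\end{theorem}

They also extended Theorem \ref{thm:strong} to non-uniform measures. Any permutation can be built by inserting $1,2,\dots,n$ in turn into an initially empty word. Let $\f(\a)_k$ be the position at which $k$ is inserted when building $\a$, that is, the position of $k$ among the entries $1,\dots,k$. This \emph{code} $\f$ is a bijection from $S_n$ to the grid $G_n=[1]\times[2]\times\dots\times[n]$.

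\begin{defn}
A probability measure on $S_n$ is \emph{independently generated} if it makes the coordinates $X_k=\f(\a)_k$, for $k\in[n]$, independent.
\end{defn}

The uniform measure and the Mallows measures are examples.

\begin{theorem}\label{thm:ig}
If $\mu$ is independently generated, then $\mu(\A\cap\B)\geq\mu(\A)\,\mu(\B)$ for all strong up-sets $\A,\B\subset S_n$.
\end{theorem}

We know of three earlier proofs of Theorem \ref{thm:strong}. Two are in \cite{JLL}, and both give Theorem \ref{thm:ig}. One is an induction on $n$, which slices the families by the position of $n$ and recombines the slices with a weighted form of Chebyshev's sum inequality. The other passes to $G_n$ and quotes the FKG inequality. The third is due to Lacoin \cite[Proposition 3.5]{lacoin}, who had obtained the uniform case earlier, in the language of height functions, by adapting Holley's coupling of Markov chains \cite{holley}. For a recent application of Theorem \ref{thm:strong}, see \cite{CM}.

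Our proof needs no induction, auxiliary inequality or Markov chain, and for Theorem \ref{thm:strong} it does not need the code either. We fix $\A$ and take a worst possible $\B$. If an adjacent transposition $s$ does not fix $\B$, then one of $\B\cap s\B$ and $\B\cup s\B$ is worse still. Replacing an extremal set by its intersection or union with a translate is an old device in additive combinatorics (see \cite[Section 5.1]{TV}), but we have not seen it used to prove a correlation inequality.

The argument also applies to measures to which the earlier proofs for independently generated measures do not. Fix $h\in[n]$ and let $g(\a)$ be the number of $k\leq h$ with $a_k>h$. For $h=\lfloor n/2\rfloor$, Question 2 of \cite{JLL} asks whether the `middle gap' measure $\mu(\a)\propto q^{g(\a)}$ is positively associated. The answer is yes.

\begin{theorem}\label{thm:gap}
If $\mu$ is a probability measure on $S_n$ such that $\mu(\a)$ depends only on $g(\a)$, then $\mu$ is positively associated.
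\end{theorem}

Section 2 contains the complete proofs of Theorems \ref{thm:strong} and \ref{thm:ig}, and Section 3 that of Theorem \ref{thm:weak}. Nothing there depends on the later sections. In Section 4 we prove Theorem \ref{thm:gap} and recover the FKG-type extension of Theorem \ref{thm:ig} given in \cite{JLL}. Section 5 poses two questions.

\section{Correlation in the strong order}

Let $\mu$ be a probability measure on a finite poset $P$, and fix an up-set $\A$. For $\F\subset P$ put
\[
D(\F)=\mu(\A\cap\F)-\mu(\A)\,\mu(\F).
\]
This is additive over disjoint unions. Call an up-set $\B$ \emph{worst} for $\A$ if it minimises $D$ among up-sets and, subject to this, is as large as possible.

\begin{defn}
A non-empty subset $\T$ of an up-set $\B$ is \emph{movable} if there is a bijection $x\mapsto x'$ from $\T$ to a set $\T'$ disjoint from $\B$ such that:
\begin{enumerate}[(i)]
\item $x'<x$ and $\mu(x')=c\,\mu(x)$ for all $x\in\T$, where $c>0$ is a constant;
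\item $\B\setminus\T$ and $\B\cup\T'$ are both up-sets.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:worst}
A worst up-set $\B$ has no movable subset.
\end{lemma}

\begin{proof}
Suppose that $\T$ is movable. As $\B\setminus\T$ is an up-set, minimality gives $D(\T)\leq0$. As $x'\in\A$ implies $x\in\A$, condition (i) gives $D(\T')\leq cD(\T)\leq0$. So $\B\cup\T'$ is a larger up-set minimising $D$, a contradiction.
\end{proof}

Since $D(\emptyset)=D(P)=0$, it follows that $\mu$ is positively associated as soon as every up-set other than $\emptyset$ and $P$ has a movable subset.

In $S_n$ such subsets come from the next lemma, which is a form of the well-known lifting property of the Bruhat order (see \cite[Section 2.2]{BB}).

\begin{lemma}\label{lem:lift}
Let $s:S_n\to S_n$ exchange the entries in positions $i$ and $i+1$. If $\B$ is a strong up-set, then so are $\B\cap s\B$ and $\B\cup s\B$.
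\end{lemma}

\begin{proof}
Let $\b$ arise from $\a$ by undoing an inversion. We check that if either family contains $\a$ then it contains $\b$. This is clear if $\b=s\a$, since both families are invariant under $s$. Otherwise the inverted pair is not the one pair whose order is changed by $s$. It is therefore also an inversion of $s\a$, and undoing it there gives $s\b$. So $\a\in s\B$ implies $\b\in s\B$, just as $\a\in\B$ implies $\b\in\B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $\B$ be a strong up-set other than $\emptyset$ and $S_n$. Adjacent transpositions generate $S_n$, so $s\B\neq\B$ for some $s$ as above, and then $\T=\B\setminus s\B$ is non-empty. For $\a\in\T$ put $\a'=s\a$. The permutations $\a$ and $\a'$ are comparable and only $\a$ lies in $\B$, so $\a'<\a$. Thus (i) holds with $c=1$. Also $\B\setminus\T=\B\cap s\B$ and $\B\cup\T'=\B\cup s\B$, so (ii) is Lemma \ref{lem:lift}. Hence $\T$ is movable.
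\end{proof}

For Theorem \ref{thm:ig} we move a coordinate of the code instead. Order $G_n$ coordinatewise, and let $e_k$ be the $k$th unit vector. We need an observation from \cite{JLL}, whose proof we include.

\begin{lemma}\label{lem:code}
If $\A$ is a strong up-set, then $\f(\A)$ is an up-set of $G_n$.
\end{lemma}

\begin{proof}
Build the permutations with codes $x$ and $x+e_k$ side by side. Once $k$ is inserted, the second word is the first with $k$ and its smaller right-hand neighbour exchanged. Later insertions are made at the same positions in both words, so the final words also differ by undoing this inversion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ig}]
By Lemma \ref{lem:code} we may work in $G_n$, where $\mu$ is a product measure. By continuity we may assume that $\mathbb{P}(X_k=j)>0$ for all $j\leq k\leq n$. Let $\B$ be an up-set other than $\emptyset$ and $G_n$. Then for some $2\leq j\leq k$ the set
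\[
\T=\{x\in\B: x_k=j,\ x-e_k\notin\B\}
\]
is non-empty. With $x'=x-e_k$, condition (i) holds with $c=\mathbb{P}(X_k=j-1)/\mathbb{P}(X_k=j)$.

For (ii), cut $\B$ into layers according to the value of $x_k$. Saying that $\B$ is an up-set is the same as saying that its layers are nested up-sets $\B_1\subset\dots\subset\B_k$ in the other coordinates. Removing $\T$ replaces $\B_j$ by $\B_{j-1}$, and adding $\T'$ replaces $\B_{j-1}$ by $\B_j$. In both cases the layers remain nested up-sets. Hence $\T$ is movable.
\end{proof}

\section{Failure of correlation in the weak order}

Our families are essentially those of \cite{JLL}; only the analysis differs. We use the classical device of generating a permutation from independent uniform variables. Each family then becomes, up to a small error, a condition on the same single variable.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $n\geq3$ and $m=\lceil n/2\rceil$. Let $p(\a)$ be the proportion of $\{1,\dots,m-1\}$ that precedes $m$ in $\a$, and $r(\a)$ the proportion of $\{m+1,\dots,n\}$ that does so. Undoing an adjacent inversion changes the order of that pair only, so it cannot decrease $p$ or increase $r$. Hence
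\[
\A=\{\a:p(\a)\geq1-\alpha\}\qquad\text{and}\qquad\B=\{\a:r(\a)\leq\beta\}
\]
are weak up-sets.

Take independent uniform $U_1,\dots,U_n\in[0,1]$ and list the elements $i\in[n]$ in increasing order of $U_i$. This gives a uniformly random permutation. Given $U_m=u$, each of $p$ and $r$ is an average of at least $m-1$ independent indicators of mean $u$. By Chebyshev's inequality, the probability that exactly one of the events $\A$ and $\{U_m\geq1-\alpha\}$ occurs is at most
\[
\int_0^1\min\Big(1,\frac{1}{4(m-1)(u-1+\alpha)^2}\Big)\,du=O(n^{-1/2}).
\]
The same bound holds for $\B$ and $\{U_m\leq\beta\}$. So, up to $O(n^{-1/2})$, the families $\A$, $\B$ and $\A\cap\B$ have densities $\alpha$, $\beta$ and
\[
\mathbb{P}(1-\alpha\leq U_m\leq\beta)=\max(\alpha+\beta-1,0).
\]

Finally, a weak up-set stays one if we delete a minimal member or add a maximal non-member (in the weak order). After $O(n!/\sqrt n)$ such changes the sizes are exactly $\lfloor\alpha n!\rfloor$ and $\lfloor\beta n!\rfloor$, and each change alters $|\A\cap\B|$ by at most one. This proves the theorem, with error term $O(n!/\sqrt n)$.
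\end{proof}

\section{Two applications}

\subsection{The middle gap}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Choose strong up-sets $\A,\B$ minimising $\mu(\A\cap\B)-\mu(\A)\mu(\B)$ and, subject to this, maximising $|\A|+|\B|$. Each is then worst for the other.

Let $s$ exchange either the positions $i,i+1$ or the values $i,i+1$, where $i\neq h$. Lemma \ref{lem:lift} holds for exchanges of values too, because $\a\mapsto\a^{-1}$ preserves the strong order and interchanges positions and values. Also $s$ preserves $g$, and hence $\mu$. As in the proof of Theorem \ref{thm:strong}, the set $\B\setminus s\B$ would be movable if it were non-empty. So $s\B=\B$ by Lemma \ref{lem:worst}, and likewise $s\A=\A$.

These exchanges let us permute both positions and values freely within the blocks $[h]$ and $[n]\setminus[h]$. They therefore connect any two permutations with the same value of $g$, and so $\A$ and $\B$ are unions of level sets of $g$. If $g(\a)>0$, then some entry larger than $h$ lies in the first $h$ positions and some entry at most $h$ lies after them. Undoing this inversion lowers $g$ by one. Thus each of $\A$ and $\B$ has the form $\{\a:g(\a)\leq t\}$. One of them contains the other, so $\mu(\A\cap\B)=\min(\mu(\A),\mu(\B))\geq\mu(\A)\mu(\B)$.
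\end{proof}

\subsection{Measures satisfying the FKG condition}

Theorem \ref{thm:ig} is extended in \cite{JLL} by combining Lemma \ref{lem:code} with the following case of the FKG inequality \cite{FKG}. Our argument gives this as well, if we let the ratio $c$ vary. Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

\begin{theorem}
A probability measure $\mu$ on $G_n$ satisfying $\mu(x\vee y)\mu(x\wedge y)\geq\mu(x)\mu(y)$ for all $x,y$ is positively associated.
\end{theorem}

\begin{proof}
Suppose first that $\mu$ is strictly positive. Suppose that a worst up-set $\B$ for $\A$ is neither $\emptyset$ nor $G_n$, and take $\T$ and $\T'$ as in the proof of Theorem \ref{thm:ig}. Put $c(x)=\mu(x')/\mu(x)$ for $x\in\T$. If $x\leq y$ in $\T$, then $x\vee y'=y$ and $x\wedge y'=x'$, so $c(x)\geq c(y)$.

For $\lambda\geq0$ let $\T_\lambda=\{x\in\T:c(x)>\lambda\}$. A member of $\B$ lying below a member of $\T_\lambda$ is in $\T$, because $\B\setminus\T$ is an up-set, and so is in $\T_\lambda$. Thus $\B\setminus\T_\lambda$ is an up-set, and $D(\T_\lambda)\leq0$. It follows that
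\[
D(\T')\leq\sum_{x\in\T}c(x)D(\{x\})=\int_0^\infty D(\T_\lambda)\,d\lambda\leq0,
\]
and $\B\cup\T'$ contradicts the choice of $\B$.

For general $\mu$ and $0<\varepsilon<1$, let $\mu_\varepsilon(x)$ be proportional to $\max_u\mu(u)\varepsilon^{\|x-u\|_1}$. This measure is strictly positive. It satisfies the hypothesis, since
\[
\|(x\vee y)-(u\vee v)\|_1+\|(x\wedge y)-(u\wedge v)\|_1\leq\|x-u\|_1+\|y-v\|_1.
\]
As $\mu_\varepsilon\to\mu$ when $\varepsilon\to0$, the result follows.
\end{proof}

\section{Open questions}

Questions 1 and 3 of \cite{JLL} concern the measures that weight a permutation by its total displacement and by its number of fixed points. For these the ratio $\mu(s\a)/\mu(\a)$ varies among the pairs exchanged by $s$, and our argument does not settle them.

\begin{q}
For either of these measures, does every non-trivial strong up-set have a movable subset?
\end{q}

In the weak order, Section 3 gives two up-sets of density $1/2$ whose intersection has density $O(n^{-1/2})$.

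\begin{q}
Is the order $n^{-1/2}$ best possible?
\end{q}

\end{document}
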